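\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SM}{\mathcal{SM}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathbb B}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\pos}{pos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Thresholds for strongly meager sets]{Every uncountable cardinal can be the threshold for strongly meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

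\begin{abstract}
Bartoszy\'nski and Shelah proved that the strongly meager sets can be exactly the sets of size $<\kappa$, for any regular uncountable $\kappa$ below the continuum. We remove both restrictions: $\kappa$ may be singular, even of countable cofinality, and it may be the continuum. Hence the strongly meager sets can form an ideal that is not a $\sigma$-ideal, and the least number of translates of a null set that cover $2^\omega$ can be $\aleph_\omega$. It is also consistent that $\mathfrak c=\aleph_2$ and the strongly meager sets are exactly the sets of size at most $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

A set $X\subseteq2^\omega$ is \emph{strongly meager} if $X+H\ne2^\omega$ for every null set $H$. Let $\SM$ be the family of these sets, and let $\N$ and $\M$ be the null and meager ideals. The cardinal $\non(\SM)$ is the least number of translates of a single null set that cover $2^\omega$, so $\cov(\N)\le\non(\SM)$. Let $\mathfrak m$ be the least $\tau$ such that $\mathrm{MA}_\tau$ fails. Standard facts about these cardinals can be found in \cite{BJ}.

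\subsection*{Previous results}
Carlson \cite{Ca} proved the consistency of $\SM=[2^\omega]^{\le\aleph_0}$. Bartoszy\'nski and Shelah \cite{BS} proved, for every \emph{regular} uncountable $\kappa$, the consistency of
\[
\SM=[2^\omega]^{<\kappa}\quad\text{and}\quad\mathfrak m=\kappa<\mathfrak c .
\]
In their model $\SM$ is a $\sigma$-ideal and $\add(\SM)=\add(\M)$. To my knowledge this is the best previous result on the possible values of $\kappa$; for a recent account of the area see \cite{Ci}. The closest related results are the following.
\begin{itemize}
\item Under CH, $\SM$ is not closed under finite unions \cite{BSideal}.
\item In the Laver and Miller models the single inclusion $\SM\subseteq[2^\omega]^{<\mathfrak c}$ holds \cite{BScont}.
\item It is consistent that $\mathfrak c=\aleph_2$ and the \emph{strong measure zero} sets are exactly the sets of size $\le\aleph_1$ (Corazza \cite{Co}; Goldstern, Judah and Shelah \cite{GJS}).
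\item Shelah \cite{Sh} proved the consistency of $\cov(\N)=\aleph_\omega$ together with $\mathrm{MA}_{\aleph_n}$. Cardona, Mej\'ia and Uribe-Zapata \cite{CMU} developed his method further. Shelah's covering consists of mutually Cohen generic null sets, so it gives no upper bound for $\non(\SM)$.
\end{itemize}

\subsection*{New results}

\begin{theorem}\label{main}
Assume GCH. Let $\theta<\lambda$ be uncountable regular cardinals, and let $\kappa$ be any cardinal with $\theta\le\kappa\le\lambda$. Then some ccc forcing forces
\[
\SM=[2^\omega]^{<\kappa},\qquad\mathfrak m=\mathfrak b=\theta,\qquad\mathfrak c=\lambda .
\]
It also forces $\cov(\N)=\kappa$ if $\kappa<\lambda$, and $\cov(\N)=\theta$ if $\kappa=\lambda$.
\end{theorem}

The theorem of \cite{BS} is the case $\kappa=\theta$. The essential new cases are singular $\kappa$ and $\kappa=\lambda$.

The inequalities in the hypothesis are necessary. Suppose $\SM=[2^\omega]^{<\kappa}$. Then $\mathfrak m\le\cov(\N)\le\kappa\le\mathfrak c$. Also $\mathfrak m<\mathfrak c$, because $\cov(\N)=\mathfrak c$ yields a strongly meager set of size $\mathfrak c$ \cite{BScont}. So the theorem determines all possible triples $(\mathfrak m,\kappa,\mathfrak c)$ with $\mathfrak m$ and $\mathfrak c$ regular. Singular values of $\mathfrak m$ and $\mathfrak c$ are not treated here.

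\begin{corollary}
Each of the following is consistent with ZFC.
\begin{enumerate}
\item $\SM=[2^\omega]^{<\aleph_\omega}$, $\cov(\N)=\aleph_\omega$ and $\mathrm{MA}_{\aleph_n}$, for any given $n<\omega$. Here $\SM$ is an ideal but not a $\sigma$-ideal, and $\cf(\non(\SM))=\omega$.
\item $\mathfrak c=\aleph_2$ and $\SM=[2^\omega]^{\le\aleph_1}$.
\item $\SM$ is an ideal, $\add(\SM)$ is any prescribed infinite regular cardinal, and $\add(\N)=\add(\M)$ is any prescribed uncountable regular cardinal.
\end{enumerate}
\end{corollary}

Part (1) also strengthens Shelah's theorem. For (3), note that in Theorem~\ref{main} we have $\add(\SM)=\cf(\kappa)$ and $\add(\N)=\add(\M)=\theta$.

\subsection*{Method}
We iterate small ccc posets and small subalgebras of the measure algebra. Carrying finitely additive measures along such an iteration is Shelah's idea \cite{Sh}. An auxiliary $\sigma$-closed forcing replaces the ``blueprints'' of that paper.

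For $\kappa<\lambda$ (\emph{Case I}) the new ingredient is a coupled \emph{pair} of measures $\Xi^0,\Xi^1$. They satisfy $\Xi^0(Z)+\Xi^1(Z)\le1$ for certain sets $Z$, and at each stage we may control either one of them. A real avoiding $\kappa$ translates of a Cohen generic null set would give two $\Delta$-systems, one varying on small iterands and the other on large ones. These force both measures of the same $Z$ to be at least $3/4$. The use of a Cohen generic null set goes back to \cite{Ca}. The finite lemma behind the coupling is in the spirit of sunflower and regularity arguments.

For $\kappa=\lambda$ (\emph{Case II}) we use measurable sets that are approximable by clopen sets at a prescribed rate. Forcing with prescribed bounds in order to raise translation invariants goes back to Pawlikowski \cite{Pa}. Following the strategy of \cite{GJS,BScont}, we then show that every strongly meager set is contained in an intermediate model.

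\subsection*{Conventions}
Stronger conditions are smaller. The product measure on $2^\omega$ is $\mu$, its measure algebra is $\B$, and $\mu(b\mid e)=\mu(b\wedge e)/\mu(e)$. Sets are identified with their indicator functions. We regard $2^\omega$ as a vector space over $\mathbb F_2$.

\section{Coupled finitely additive measures}

Let $D=\bigcup_{m\ge1}D_m$ be a union of disjoint nonempty finite sets, called \emph{blocks}. A \emph{test} is a function $\varphi:D\to[0,1]$. We write $\rho(\varphi)$ for $\int\varphi\,d\rho$.

A \emph{cell} $\Gamma$ consists of a \emph{level} $m\ge1$, a \emph{rank} $n\in\{0,\dots,m\}$, a finite set of pairs $(\rho^0,\rho^1)$ of probability measures on $D_m$, called its \emph{members}, and a distinguished member $(\rho^0_\Gamma,\rho^1_\Gamma)$, called its \emph{centre}. For $c<2$, the cell is \emph{$c$-stable} for $\varphi$ if $\rho^c(\varphi)$ varies by at most $1/m$ over its members. It is \emph{stable} for $\varphi$ if this holds for both values of $c$.

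\begin{definition}
A \emph{frame} is a countable family of cells with these properties.
\begin{itemize}
\item[(F1)] For each $m$ it has a cell of level $m$ and rank $m$.
\item[(F2)] Let $\Gamma$ be one of its cells, of level $m$ and rank $n+1$. Let $c<2$, and let $\Phi$ be a set of at most $m$ tests. Then it has a cell $\Gamma'$ of level $m$ and rank $n$ such that every member of $\Gamma'$ is a member of $\Gamma$, $\rho^c_{\Gamma'}=\rho^c_\Gamma$, and $\Gamma'$ is $c$-stable for all $\varphi\in\Phi$.
\end{itemize}
\end{definition}

Fix a frame. A \emph{mixture} $M$ is a finite family of its cells with positive rational weights of sum $1$. Let $M^c$ be the corresponding average of the measures $\rho^c_\Gamma$.

Let $T$ be a set of tests and $\Xi=(\Xi^0,\Xi^1)$ a pair of functions from $T$ to $[0,1]$. For finite $\Phi\subseteq T$ and $n\ge1$, a \emph{$(\Phi,n)$-approximation} of $\Xi$ is a mixture $M$ whose cells have rank $\ge n$ and are stable for all $\varphi\in\Phi$, and which satisfies
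\[
|M^c(\varphi)-\Xi^c(\varphi)|\le1/n\qquad(\varphi\in\Phi,\ c<2).
\]
We call $\Xi$ a \emph{state on $T$} if it has a $(\Phi,n)$-approximation for all such $\Phi$ and $n$.

The states on $T$ form a compact convex subset of $[0,1]^{2\times T}$. The union of a chain of states is a state, and by (F1) there is a state on $\emptyset$. The following is immediate from the definition.
\begin{itemize}
\item[(S)] If a non-strict linear inequality among finitely many of the numbers $\rho^c(\varphi)$, $\varphi\in T$, holds at the centre of every cell of sufficiently large level, then it holds for $\Xi$.
\end{itemize}
In particular, if $T$ consists of all tests, each $\Xi^c$ is integration with respect to a finitely additive probability measure on $D$ that vanishes on finite sets. Moreover $\Xi^0$ and $\Xi^1$ agree on unions of blocks.

\begin{lemma}\label{extension}
Let $\Xi$ be a state on $T$, let $T'\supseteq T$ be a set of tests, and fix $c<2$. Let $\mathcal R\subseteq T'\times\mathbb R$ be a possibly empty set of requirements. Assume:
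\begin{itemize}
\item[$(\dagger)$] For all finite $\Phi\subseteq T$, all $n\ge1$, and any finitely many $(\psi_j,r_j)\in\mathcal R$ with rational weights $w_j\ge0$ of sum $1$, there is a $(\Phi,n)$-approximation $M$ of $\Xi$ with
\[
\sum_jw_jM^c(\psi_j)\ge\sum_jw_jr_j-1/n .
\]
\end{itemize}
Then $\Xi$ extends to a state $\Theta$ on $T'$ with $\Theta^c(\psi)\ge r$ for all $(\psi,r)\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the compact convex set of states on $T'$ that extend $\Xi$. Given a finite $\Phi\subseteq T'$ and $n\ge1$, take a $(\Phi\cap T,\,n+2+|\Phi|)$-approximation $M$ of $\Xi$. Apply (F2) with $\Phi$ twice to each cell $\Gamma$ of $M$: first for $c$, obtaining $\Gamma'$, and then for $1-c$, obtaining $\Gamma''$. Let $M_{\Phi,n}$ be the mixture of the cells $\Gamma''$ with the same weights.

The cells $\Gamma''$ have rank $\ge n$ and are stable for all tests in $\Phi$. Since $\Gamma$ is stable for the tests in $\Phi\cap T$, the mixture $M_{\Phi,n}$ is within $2/n$ of $\Xi$ on these tests. Since $\rho^c_{\Gamma'}=\rho^c_\Gamma$ and $\Gamma'$ is $c$-stable for all tests in $\Phi$, we also have
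\[
|M^c_{\Phi,n}(\psi)-M^c(\psi)|\le1/n\qquad(\psi\in\Phi).
\]
Every cluster point of the net $(M^0_{\Phi,n},M^1_{\Phi,n})$ in $[0,1]^{2\times T'}$ lies in $\mathcal S$, so $\mathcal S\ne\emptyset$. Given $\psi_j,r_j,w_j$, we may choose each $M$ by $(\dagger)$. This yields $\Theta\in\mathcal S$ with $\sum_jw_j(\Theta^c(\psi_j)-r_j)\ge0$.

It follows that the compact convex set $\{(\Theta^c(\psi_j)-r_j)_j:\Theta\in\mathcal S\}$ meets the nonnegative orthant. Otherwise separation would give weights $w_j\ge0$ of sum $1$ for which the weighted sum is negative on the whole set, and by compactness they could be taken rational. So any finitely many requirements can be met in $\mathcal S$. By compactness all of them can.
\end{proof}

We now construct the frames for the two cases. They consist of finite objects, and the proofs below apply to these same objects in every forcing extension.

\begin{lemma}[The frame for Case I]\label{frameI}
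There are nonzero finite $\mathbb F_2$-vector spaces $F_m$, sets $J_m\subseteq F_m$ with $|J_m|\le2^{1-m}|F_m|$, and a frame with blocks $D_m=\{m\}\times F_m$ such that the following holds. For $y\in\prod_mF_m$ let
\[
Z_y=\{(m,t)\in D:t+y_m\notin J_m\}.
\]
Then every state defined on $Z_y$ satisfies $\Xi^0(Z_y)+\Xi^1(Z_y)\le1$.
\end{lemma}

\begin{proof}
Fix $m$. Put $s_0=1$ and $s_{n+1}=s_n+8m^3s_n2^{ms_n}$ for $n<m$. For a finite vector space $F$ and $J,U\subseteq F$, put
\[
I(U)=\{t\in F:t+U\subseteq J\},\qquad d(U)=|I(U)|/|F|.
\]

Choose $J$ at random, including each point independently with probability $2^{-m}$. Let $|U|\le2s_m$. Then $d(U)$ has mean $2^{-m|U|}$, and changing one point of $J$ changes it by at most $2s_m/|F|$. The bounded differences inequality \cite{Mc} says that a function of $N$ independent variables, each affecting its value by at most $a$, deviates from its mean by more than $\zeta$ with probability at most $2\exp(-2\zeta^2/(Na^2))$. Here this bound is $2\exp(-\zeta^2|F|/(2s_m^2))$, while there are at most $(|F|+1)^{2s_m}$ sets $U$.

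So, for $F$ large, we can choose $J$ with all these $d(U)$ as close to $2^{-m|U|}$ as we wish. Fix $F=F_m$ and $J=J_m$ such that these $d(U)$ are positive, $|J|\le2^{1-m}|F|$, and
\begin{equation}\label{indep}
\frac{d(U)}{d(U\cup S)}-1\le2^{m|S|},\qquad
\left|\frac{d(U)\,d(U\cup S\cup S')}{d(U\cup S)\,d(U\cup S')}-1\right|\le\frac1{8m^2}
\end{equation}
whenever $U,S,S'$ are pairwise disjoint and $|U\cup S|,|U\cup S'|\le s_m$. Identify $D_m$ with $F$, and let $\rho_U$ be the uniform probability measure on $I(U)$.

For $n\le m$ and disjoint $U_0,U_1\subseteq F$ with $|U_0|+|U_1|+s_n\le s_m$, define a cell $\Gamma(U_0,U_1,n)$ of level $m$ and rank $n$. Its centre is $(\rho_{U_0},\rho_{U_1})$. Its members are the pairs $(\rho_{U_0\cup S_0},\rho_{U_1\cup S_1})$ such that $U_0,U_1,S_0,S_1$ are pairwise disjoint and $|S_0|+|S_1|\le s_n$. The cell $\Gamma(\emptyset,\emptyset,m)$ witnesses (F1).

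For (F2), consider $\Gamma(U_0,U_1,n+1)$. By symmetry assume $c=0$. Given a test $\varphi$, call $S\subseteq F\setminus(U_0\cup U_1)$ \emph{bad} if $|S|\le s_n$ and
\[
|\rho_{U_0\cup S}(\varphi)-\rho_{U_0}(\varphi)|>\frac1{2m}.
\]
Put $f_S=d\rho_{U_0\cup S}/d\rho_{U_0}-1\in L^2(\rho_{U_0})$. By \eqref{indep}, bad sets satisfy $\|f_S\|_2^2\le2^{ms_n}$, and disjoint bad sets satisfy $|\langle f_S,f_{S'}\rangle|\le1/(8m^2)$. If $S^1,\dots,S^L$ are pairwise disjoint bad sets, then for suitable signs
\[
\frac L{2m}\le\Bigl\langle\sum_k\pm f_{S^k},\varphi\Bigr\rangle
\le\Bigl(L2^{ms_n}+\frac{L^2}{8m^2}\Bigr)^{1/2}.
\]
Hence $L\le8m^22^{ms_n}$. For each of the at most $m$ given tests, take a maximal disjoint family of bad sets. Let $K$ be the union of all these sets. Then $|K|\le s_{n+1}-s_n$, and $K$ meets every set that is bad for one of the tests. So $\Gamma(U_0,U_1\cup K,n)$ is as required.

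Finally, suppose $\Gamma(U_0,U_1,n)$ has level $m$ and is stable for $Z_y$. Choose $c$ with $y_m\notin U_{1-c}$. Some member of the cell has $c$-th component $\rho_{U_c\cup\{y_m\}}$, and this measure vanishes on $Z_y$. Thus $\rho_{U_c}(Z_y)\le1/m$, and so $\rho_{U_0}(Z_y)+\rho_{U_1}(Z_y)\le1+1/m$. A $(\{Z_y\},n)$-approximation therefore gives $\Xi^0(Z_y)+\Xi^1(Z_y)\le1+3/n$, for every $n$.
\end{proof}

\emph{The frame for Case II} is simpler. Put $F_m=2^m$, and let $D_m$ be the set of $m\times m$ matrices over $\mathbb F_2$. For each $n\le m$ there is one cell of level $m$ and rank $n$. Its only member is the pair of uniform measures on $D_m$. Properties (F1) and (F2) are trivial. Every state has $\Xi^0=\Xi^1$, and we write just $\Xi$.

For $i\in D_m$ and $1\le\ell\le m$, let $\sigma_{i,\ell}(x)\in2^\ell$ consist of the first $\ell$ entries of the product $i\cdot(x\rest m)$. For $\ell>m$ let $\sigma_{i,\ell}=0$. The proportion of $i\in D_m$ for which $\sigma_{i,\ell}:2^\omega\to2^\ell$ is not onto is at most $2^{\ell-m}$.

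\begin{lemma}\label{frameII}
Let $W\subseteq W'$ be transitive models of ZFC. In $W'$ let $\Xi$ be a state on all tests for the frame of Case II, and assume that its restriction to the tests of $W$ belongs to $W$. If $E\subseteq D$ lies in $W$, $x\in2^\omega\cap W'\setminus W$, $\ell\ge1$ and $v\in2^\ell$, then
\[
\Xi(\{i\in E:\sigma_{i,\ell}(x)=v\})=2^{-\ell}\,\Xi(E).
\]
\end{lemma}

\begin{proof}
Fix a rational $\varepsilon>0$. For $m\ge\ell$ and nonzero $u\in2^m$, let $\chi_u$ be the indicator of $\{i\in D_m:(i\cdot u)\rest\ell=v\}$ minus $2^{-\ell}$. Any two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. So the $\chi_u$ are orthogonal for the uniform measure on $D_m$, and they have norm at most $1$. By Bessel's inequality,
\[
Y_m=\{u\in2^m\setminus\{0\}:|\langle\chi_u,1_E\rangle|>\varepsilon\}
\]
has size at most $\varepsilon^{-2}$.

For $s\in2^{<\omega}$, let $w(s)$ be the $\Xi$-measure of the union of those $D_m$ for which some $u\in Y_m$ extends $s$. Then $w\in W$, $w$ decreases along extensions, and $\sum_{s\in2^k}w(s)\le\varepsilon^{-2}$ for all $k$. For rational $r>0$ the tree $\{s:w(s)\ge r\}$ has levels of bounded size, so all its branches belong to $W$. Hence $w(x\rest k)\to0$, and the set $\bigcup\{D_m:x\rest m\in Y_m\}$ is $\Xi$-null.

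On every other block of sufficiently large level, the required equality holds for the uniform measure up to an error $\varepsilon$. By (S) it holds for $\Xi$ up to $\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Subalgebras of the measure algebra}

Let $h\in\omega^\omega$ be increasing. For $f\in L^1(\mu)$, let $d_n(f)$ be the $L^1$-distance from $f$ to the space of functions that depend only on the first $h(n)$ coordinates. Put
\[
\|f\|_h=\sum_nd_n(f),\qquad\B_h=\{b\in\B:\|b\|_h<\infty\}.
\]
For $b\in\B$ we have
\begin{equation}\label{dn}
d_n(b)=\sum_{s\in2^{h(n)}}\min\{\mu([s]\wedge b),\mu([s]\setminus b)\}.
\end{equation}
This is the least value of $\mu(b\triangle e)$ over clopen sets $e$ that depend on the first $h(n)$ coordinates. So $\B_h$ is a Boolean subalgebra of $\B$ containing the clopen sets. We also allow the symbol $h=\infty$, with $\|f\|_h=0$ for all $f$ and $\B_h=\B$.

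\begin{lemma}\label{stems}
Let $h\ne\infty$ and $k,r,\eta>0$. There is $L$ such that every $b$ with $\|b\|_h\le k$ and $\mu(b)\ge r$ satisfies $\mu(b\mid[s])\ge1-\eta$ for some $s\in2^L$.
\end{lemma}

\begin{proof}
Assume $\eta<1$. Choose $n$ with $k/(n+1)<\eta r$, and let $L=h(n)$. Since $d_n(b)$ decreases with $n$, we have $d_n(b)\le k/(n+1)$. If there were no such $s$, then \eqref{dn} would give $d_n(b)\ge\eta\mu(b)\ge\eta r$.
\end{proof}

Let $\Xi$ be a state on all tests, $c<2$, and $(b_i)_{i\in D}$ a sequence in $\B$. The function $e\mapsto\Xi^c(i\mapsto\mu(b_i\wedge e))$ on $\B$ is finitely additive and bounded by $\mu$. So there is a measurable $f:2^\omega\to[0,1]$, unique up to a null set, with
\[
\int_ef\,d\mu=\Xi^c\bigl(i\mapsto\mu(b_i\wedge e)\bigr)\qquad(e\in\B).
\]
We call $f$ the \emph{$\Xi^c$-limit} of $(b_i)$.

\begin{lemma}\label{level}
Suppose $\|b_i\|_h\le k$ for all $i$, and let $f$ be the $\Xi^c$-limit of $(b_i)$. For all $r<r'$ there is $b\in\B_h$ with $\{f\ge r'\}\le b\le\{f\ge r\}$.
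\end{lemma}

\begin{proof}
We may assume $h\ne\infty$. Since $\Xi$ is approximated by mixtures, $f$ lies in the weak closure in $L^1$ of the convex hull of the $b_i$. The set $\{f':\|f'\|_h\le k\}$ is convex and norm closed, hence weakly closed. So $\|f\|_h\le k$. Let $f_n$ attain the distance $d_n(f)$. Then
\[
\int_{\mathbb R}\sum_n\mu(\{f>t\}\triangle\{f_n>t\})\,dt=\sum_n\|f-f_n\|_1\le k .
\]
Thus $\{f>t\}\in\B_h$ for almost every $t$. Take such a $t$ in $(r,r')$.
\end{proof}

\begin{lemma}\label{average}
Let $Q$ be the set of nonzero elements of a Boolean subalgebra of $\B$. Let $b,b_1,\dots,b_k\in Q$ and $w_1,\dots,w_k\ge0$. There is $b'\le b$ in $Q$ with
\[
\sum\{w_j:b'\le b_j\}\ge\sum_jw_j\,\mu(b_j\mid b).
\]
\end{lemma}

\begin{proof}
The right side is the average of the left side over the atoms $b'\le b$ of the algebra generated by $b,b_1,\dots,b_k$, weighted by $\mu(b'\mid b)$.
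\end{proof}

\section{The iteration}

Work in $V$, under the hypotheses of Theorem~\ref{main}. Use the frame and the spaces $F_m$ that belong to the case at hand. Order $D$ in type $\omega$.

If $\kappa$ is singular, let $\Lambda\subseteq[\theta,\kappa)$ be a set of cardinals that is cofinal in $\kappa$ and has size $\cf(\kappa)$. If $\kappa$ is regular, let $\Lambda=\{\lambda\}$.

\subsection{An auxiliary forcing}
Let $R$ consist of all triples of countable partial functions
\[
\lambda\rightharpoonup\theta\cup2^{<\omega},\qquad\lambda\rightharpoonup2,\qquad\lambda\times\kappa\rightharpoonup D,
\]
ordered by extension. It is $\sigma$-closed, and it is $\theta^+$-cc because $\theta^{\aleph_0}=\theta$. A generic filter $g$ gives three total functions, called $\lab$, $\col$ and $\pos$ respectively.

If $P\in V$ is ccc, then it remains ccc in $V[g]$. So every nice $P$-name for a real in $V[g]$ belongs to $V$. Consequently, if $g\times G$ is generic for $R\times P$, then $V[g][G]$ and $V[G]$ have the same reals. Our final model is $V[G]$; the forcing $R$ serves only to define and analyse it.

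\subsection{The iterands}
We recursively define a finite support ccc iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\lambda\rangle\in V$ with limit $P=P_\lambda$. Write $G_\alpha$ and $G(\alpha)$ for the generic filters on $P_\alpha$ and $Q_\alpha$. At the same time we define, for $\nu\in\Lambda$ and $\alpha\le\lambda$, an $R\times P_\alpha$-name for a state
\[
\Xi_{\nu,\alpha}=(\Xi^0_{\nu,\alpha},\Xi^1_{\nu,\alpha})
\]
on all tests of $V[G_\alpha]$. These states increase with $\alpha$. Put $\Xi_\nu=\Xi_{\nu,\lambda}$.

For each $\alpha$ we also fix a set $\QQ_\alpha\in V$ of $P_\alpha$-names whose values are forced to be exactly the elements of $Q_\alpha$. We often use the same symbol for a name and its value. There are three kinds of coordinates.

\smallskip
\emph{MA coordinates.} Here $\dot Q_\alpha$ names a ccc preorder on a fixed ordinal $\QQ_\alpha<\theta$.

\smallskip
\emph{Cohen coordinates.} Here $Q_\alpha$ consists of the finite sequences $(\pi_1,\dots,\pi_\ell)$ of continuous surjective linear maps $\pi_m:2^\omega\to F_m$, ordered by extension. This set is countable, and we identify it with $\QQ_\alpha=\omega$. The generic sequence is $(\pi^\alpha_m)_{m\ge1}$. In Case I, a $P_\alpha$-name for a sequence $(x^\alpha_\xi)_{\xi<\kappa}$ in $2^\omega$ is attached to $\alpha$.

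Coordinates of these two kinds are called \emph{small}.

\smallskip
\emph{Measure coordinates.} These occur only if $\theta<\kappa$. We are given a $P_\alpha$-name $h_\alpha$, which is $\infty$ in Case I and names an increasing function in Case II. We are also given a set $S_\alpha$ of fewer than $\kappa$ names for elements of $\B_{h_\alpha}$.

For a large regular $\chi$, choose models $N_{\alpha,0}\subseteq N_{\alpha,1}\subseteq\cdots$ such that:
\begin{itemize}
\item $N_{\alpha,n}\prec H(\chi)$ is closed under countable sequences and includes $\theta\cup\Lambda$;
\item $R$, $P_\alpha$, $h_\alpha$ and the sequence of names $(\Xi_{\nu,\alpha})_{\nu\in\Lambda}$ belong to $N_{\alpha,0}$;
\item $N_\alpha=\bigcup_nN_{\alpha,n}$ includes $S_\alpha$ and has size $<\kappa$.
\end{itemize}
To see that this is possible, let $\tau=\theta+|\Lambda|+|S_\alpha|<\kappa$. If $\cf(\tau)>\omega$, GCH allows a single model of size $\tau$. Otherwise $\theta+|\Lambda|<\tau$, and we use models whose sizes are regular and cofinal in $\tau$.

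Let $\QQ_\alpha$ be the set of $P_\alpha$-names in $N_\alpha$ that are forced to be nonzero elements of $\B_{h_\alpha}$. Let $Q_\alpha$ be the set of their values, ordered as in $\B$. By elementarity, $Q_\alpha\cup\{0\}$ is a Boolean subalgebra of $\B$. It contains the clopen sets and the values of all names in $N_\alpha$ for elements of $\B_{h_\alpha}$. In particular $Q_\alpha$ is ccc.

The \emph{$\nu$-colour} of a measure coordinate $\alpha$ is $0$ if $|\QQ_\alpha|\le\nu$, and $1$ otherwise.

\begin{lemma}\label{closure}
Let $\alpha$ be a measure coordinate. Let $(b_i)_{i\in D}\in V$ be a sequence in $\QQ_\alpha\cap N_{\alpha,n}$ such that $\Vdash\|b_i\|_{h_\alpha}\le k$ for all $i$. Fix $\nu\in\Lambda$, $c<2$ and rationals $r<r'$, and let $f$ name the $\Xi^c_{\nu,\alpha}$-limit of $(b_i)$. Then for densely many $a\in R$ there is a $P_\alpha$-name $b\in N_\alpha$ for an element of $\B_{h_\alpha}$ such that
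\[
(a,1)\Vdash\{f\ge r'\}\le b\le\{f\ge r\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{level}, in $V[g]$ there is a nice $P_\alpha$-name for a code of such an element. This name belongs to $V$. So there are a maximal antichain $A\subseteq R$ and names $(b^a)_{a\in A}$ such that $b^a$ works below $a$.

The sequence $(b_i)$ belongs to $N_{\alpha,n}$ by countable closure. By elementarity we may therefore take $A$ and $(b^a)_{a\in A}$ in $N_{\alpha,n}$. Since $|A|\le\theta\subseteq N_{\alpha,n}$, every $b^a$ lies in $N_{\alpha,n}$.
\end{proof}

\subsection{The states}
Fix $\nu\in\Lambda$. At each stage we use Lemma~\ref{extension} to extend the union of the earlier states to all current tests. We impose the following requirements and no others. At any one stage they concern only one of the two components.

\begin{itemize}
\item[(R1)] \emph{Stage $\alpha+1$, where $\alpha$ is a measure coordinate of $\nu$-colour $c$.} Let $(b_i)_{i\in D}\in V[G_\alpha]$ be a sequence in $Q_\alpha$ with $\Xi^c_{\nu,\alpha}$-limit $f$. If $r$ is rational and $f\ge r$ almost everywhere on some member of $G(\alpha)$, then
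\[
\Xi^c_{\nu,\alpha+1}(\{i:b_i\in G(\alpha)\})\ge r .
\]

\item[(R2)] \emph{A stage $\delta$ of cofinality $\omega$, with $c=\col(\delta)$.} Let $\eta\ge0$ be rational. Let $(\beta_i,q_i)_{i\in D}\in V$, where the $\beta_i$ strictly increase to $\delta$ and $q_i\in\QQ_{\beta_i}$. Suppose that $q_i=\lab(\beta_i)$ whenever $\beta_i$ is small. Suppose that $\lab(\beta_i)\in2^{<\omega}$ and $\Vdash\mu(q_i\mid[\lab(\beta_i)])\ge1-\eta$ whenever $\beta_i$ is a measure coordinate. Then
\[
\Xi^c_{\nu,\delta}(\{i:q_i\in G(\beta_i)\})\ge1-\eta .
\]

\item[(R3)] \emph{Stage $\alpha+1$ in Case I, where $\alpha$ is a Cohen coordinate and $(x^\alpha_\xi)_{\xi<\kappa}$ is linearly independent.} Let $\xi:D\to\kappa$ be in $V$, with $\pos(\alpha,\xi(i))=i$ for all $i$. Then $\Xi^0_{\nu,\alpha+1}$ gives measure $1$ to
\[
\bigcup\{D_m:\pi^\alpha_m(x^\alpha_{\xi(m,t)})=t\text{ for all }t\in F_m\}.
\]
\end{itemize}
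The set in (R3) is a union of blocks, so $\Xi^1_{\nu,\alpha+1}$ gives it measure $1$ as well.

We verify $(\dagger)$ by density arguments. Fix a finite set $\Phi$ of earlier tests, $n\ge1$, and finitely many requirements, indexed by $j$, with weights $w_j$.

\smallskip
\emph{Verification for (R1).} Work in $V[g][G_\alpha]$. Let the requirements be given by sequences $(b^j_i)_i$ with limits $f_j$ and bounds $r_j$. Let $b\in Q_\alpha$ be any condition on which $f_j\ge r_j$ for all $j$. The tests $\varphi_j(i)=\mu(b^j_i\mid b)$ satisfy $\Xi^c_{\nu,\alpha}(\varphi_j)\ge r_j$. Take a $(\Phi\cup\{\varphi_j\}_j,n)$-approximation $M$. Lemma~\ref{average}, with weights $w_jM^c(\{i\})$, gives $b'\le b$ such that
\[
\sum_jw_jM^c(\{i:b'\le b^j_i\})\ge\sum_jw_jM^c(\varphi_j)\ge\sum_jw_jr_j-1/n .
\]
So $b'$ forces that $M$ witnesses $(\dagger)$.

\smallskip
\emph{Verification for (R2).} Work in $V[g]$. Let the requirements be given by $(\beta^j_i,q^j_i)_i$ and $\eta_j$, and let $p\in P_\delta$. Choose $\gamma<\delta$ such that $p\in P_\gamma$ and the members of $\Phi$ are given by $P_\gamma$-names. Increase $n$ so that $\beta^j_i\ge\gamma$ whenever $i\in D_m$ and $m\ge n$. Extend $p$ within $P_\gamma$ so that it forces a particular mixture $M$ to be a $(\Phi,n)$-approximation of $\Xi_{\nu,\gamma}$.

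Give the pair $(j,i)$ the weight $w_{ji}=w_jM^c(\{i\})$. Only finitely many weights are nonzero. For each coordinate $\beta=\beta^j_i$ with $w_{ji}>0$, choose a $P_\beta$-name $u_\beta$ for a condition in $Q_\beta$ such that
\[
\Vdash\ \sum\{w_{ji}:\beta^j_i=\beta,\ u_\beta\le q^j_i\}\ge\sum\{w_{ji}(1-\eta_j):\beta^j_i=\beta\}.
\]
For small $\beta$, take $u_\beta=\lab(\beta)$. For a measure coordinate, apply Lemma~\ref{average} below $[\lab(\beta)]$. All these coordinates are $\ge\gamma$, so we can adjoin the $u_\beta$ to $p$. Summing over $\beta$, we see that the resulting condition forces that $M$ witnesses $(\dagger)$.

\smallskip
\emph{Verification for (R3).} Work in $V[g][G_\alpha]$. Let the requirements be given by maps $\xi_j$, and take a condition in $Q_\alpha$ of length $\ell$. Choose a $(\Phi,n+\ell+1)$-approximation $M$. Each level $m$ occurring in $M$ exceeds $\ell$. For such $m$, consider the prescriptions
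\[
x^\alpha_{\xi_j(m,t)}\mapsto t\qquad(\text{all }j,\ t\in F_m).
\]
They are consistent, since $\pos(\alpha,\xi_j(m,t))=(m,t)$. They involve finitely many linearly independent vectors, whose restrictions to a long enough initial segment are still independent. So they extend to a continuous linear map onto $F_m$. Extend the condition using these maps. It then forces that $M^0$ gives measure $1$ to each of the required sets.

\subsection{Bookkeeping and lower bounds}
Let $P^*_\alpha$ be the set of $p\in P_\alpha$ with $p(\beta)\in\QQ_\beta$ for all $\beta\in\dom p$. It is dense in $P_\alpha$. It has size $<\lambda$ if $\alpha<\lambda$, and size $\lambda$ if $\alpha=\lambda$.

Every object coded by a bounded subset of $\lambda$ in $V[G]$ appears in some $V[G_\alpha]$ with $\alpha<\lambda$. Since $\lambda^{<\lambda}=\lambda$, the usual bookkeeping arranges the following.
\begin{itemize}
\item[(B1)] All $\beta<\theta$, and unboundedly many $\beta<\lambda$, are Cohen coordinates.
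\item[(B2)] Every ccc preorder in $V[G]$ on an ordinal $<\theta$ is used at unboundedly many MA coordinates.
\item[(B3)] In Case I, every $\kappa$-sequence of elements of $2^\omega$ in $V[G]$ is attached to some Cohen coordinate.
\item[(B4)] Suppose $\theta<\kappa$. In $V[G]$ let $h=\infty$ in Case I, and let $h$ be any increasing function in Case II. Then every subset of $\B_h$ of size $<\kappa$ is included in $Q_\alpha\cup\{0\}$ for some measure coordinate $\alpha$.
\end{itemize}
By (B1), (B2) and a count of names, $V[G]$ satisfies $\mathfrak c=\lambda$ and $\mathfrak m\ge\theta$.

\begin{proposition}\label{lower}
In $V[G]$ we have $[2^\omega]^{<\kappa}\subseteq\SM$. In Case I we also have $\cov(\N)\ge\kappa$.
\end{proposition}

\begin{proof}
If $\kappa=\theta$, use $\cov(\N)\ge\mathfrak m$. Assume $\theta<\kappa$.

A measure coordinate $\alpha$ adds a real $y_\alpha$ with $[y_\alpha\rest n]\in G(\alpha)$ for all $n$. Suppose that open sets $O_k$, coded together in $V[G_\alpha]$, belong to $Q_\alpha\cup\{0\}$ and satisfy $\mu(O_k)\to0$. By density, the complement of some $O_k$ lies in $G(\alpha)$. Then no basic clopen subset of $O_k$ lies in $G(\alpha)$. Hence $y_\alpha\notin\bigcap_kO_k$. In Case I, this and (B4) give $\cov(\N)\ge\kappa$, and so $\non(\SM)\ge\kappa$.

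In Case II, let $H$ be null and $|X|<\kappa$. Choose clopen sets $C_n$ with $\mu(C_n)\le2^{-n}$ and $H\subseteq\bigcap_k\bigcup_{n\ge k}C_n$. Choose an increasing $h$ such that $C_0,\dots,C_n$ depend only on the first $h(n)$ coordinates. The sets
\[
O_{x,k}=\bigcup_{n\ge k}(x+C_n)\qquad(x\in X,\ k<\omega)
\]
satisfy $d_n(O_{x,k})\le2^{-n}$, so they lie in $\B_h$. Applying (B4) to them gives $\alpha$ with $y_\alpha\notin X+H$.
\end{proof}

\section{Limits of $\Delta$-systems}

Let $\varepsilon>0$ be rational. A condition $p\in P^*_\lambda$ has \emph{loss $\le\varepsilon$} if each measure coordinate $\beta\in\dom p$ can be given a \emph{tag} $(s,\eta,k)\in2^{<\omega}\times\mathbb Q_{>0}\times\omega$ such that the numbers $\eta$ sum to at most $\varepsilon$ and the trivial condition of $P_\beta$ forces
\begin{equation}\label{tag}
\mu(p(\beta)\mid[s])\ge1-\eta\quad\text{and}\quad\|p(\beta)\|_{h_\beta}\le k .
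\end{equation}

\begin{lemma}\label{loss}
For every rational $\varepsilon>0$, every $p\in P_\alpha$ has an extension in $P^*_\alpha$ of loss $\le\varepsilon$.
\end{lemma}

\begin{proof}
Use induction on $\beta=\max\dom p$. Extend $p\rest\beta$ to force $p(\beta)=q$ for some $q\in\QQ_\beta$. If $\beta$ is a measure coordinate, use the Lebesgue density theorem to extend further so that \eqref{tag} is forced for $q$, with $\eta=\varepsilon/2$ and particular $s$ and $k$. Then replace $q$ by a name in $N_\beta$ that equals $q$ when \eqref{tag} holds and equals $1$ otherwise. Finally apply the induction hypothesis, with $\varepsilon/2$, to the part below $\beta$.
\end{proof}

\begin{definition}
A \emph{list of loss $\le\varepsilon$} is a sequence $(p_i)_{i\in D}\in V$ of tagged conditions of loss $\le\varepsilon$ with the following properties.
\begin{enumerate}
\item The domains form a $\Delta$-system of sets $\dom p_i=\{\beta_{i,0}<\dots<\beta_{i,l-1}\}$. For each $j$, the sequence $(\beta_{i,j})_i$ is constant (a root coordinate) or strictly increasing.
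\item Whether $\beta_{i,j}$ is small, and its tag if it is not, depend only on $j$.
\item Call a root coordinate $\beta$ \emph{active} if $p_i(\beta)$ depends on $i$. Every active $\beta$ is a measure coordinate, and all $p_i(\beta)$ lie in a single $N_{\beta,n}$.
\end{enumerate}
The list is \emph{free from} $a\in R$ if $a$ specifies $\lab$ at none of its non-root coordinates, and specifies $\col$ at none of the suprema of the strictly increasing sequences in (1).
\end{definition}

\begin{lemma}\label{lists}
Let $\tau\ge\theta$ be regular, let $(p_\xi)_{\xi<\tau}$ be conditions of loss $\le\varepsilon$, let $a\in R$, and let $C\subseteq\tau$ be countable. There is an injection $\xi:D\to\tau\setminus C$ such that $(p_{\xi(i)})_i$ is a list of loss $\le\varepsilon$ that is free from $a$, and $|\QQ_\beta|\ge\tau$ for each of its active coordinates $\beta$.
\end{lemma}

\begin{proof}
Thin out to $\tau$ conditions whose domains have the same size and form a $\Delta$-system, with the root in fixed positions, and which satisfy (2). By regularity we may also assume that $p_\xi(\beta)$ is constant at each root coordinate with $|\QQ_\beta|<\tau$. This includes all small root coordinates. At each remaining root coordinate we may assume that the values lie in a single $N_{\beta,n}$.

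Recursively choose $\omega_1$ of these conditions so that the coordinate in each non-root position strictly increases. For example, one can apply the Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$ to each position in turn. Cut this sequence into $\omega_1$ consecutive pieces of order type $\omega$. Each piece is a list. Different pieces have disjoint index sets, disjoint sets of non-root coordinates, and different suprema in each non-root position. So all but countably many pieces are as required.
\end{proof}

\begin{lemma}\label{limit}
Let $(p_i)$ be a list of loss $\le\varepsilon$ that is free from $a\in R$. Suppose that all its active coordinates have $\nu$-colour $c$. Then there are $a'\le a$ and $q\in P$, with $\dom q$ equal to the root, such that
\[
(a',q)\Vdash\Xi^c_\nu(\{i:p_i\in G\})\ge1-2\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $(s_j,\eta_j,k_j)$ be the tag in position $j$, and put $\eta_j=0$ in small positions. Let $E_j=\{i:p_i(\beta_{i,j})\in G(\beta_{i,j})\}$. Since $\{i:p_i\in G\}=\bigcap_jE_j$, it suffices to force $\Xi^c_\nu(E_j)\ge1-2\eta_j$ for each $j$.

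First treat all non-root positions $j$. Extend $a$ by setting $\col(\sup_i\beta_{i,j})=c$. Set $\lab(\beta_{i,j})=p_i(\beta_{i,j})$ in small positions, and $\lab(\beta_{i,j})=s_j$ in the others. This is possible because the list is free from $a$ and its non-root coordinates are distinct. By (R2), $\Xi^c_\nu(E_j)\ge1-\eta_j$ is now forced.

At an inactive root coordinate $\beta$, let $q(\beta)$ be the common value of the $p_i(\beta)$. Then $q$ forces $E_j=D$.

Finally let $\beta$ be active, in position $j$, and let $f$ name the $\Xi^c_{\nu,\beta}$-limit of $(p_i(\beta))_i$. The average of $f$ on $[s_j]$ is at least $1-\eta_j$, so $\{f\ge1-\eta_j\}$ has positive measure. By Lemma~\ref{closure}, after a further extension in $R$ there is $q(\beta)\in\QQ_\beta$ on which $f\ge1-2\eta_j$ is forced. Since $\beta$ has $\nu$-colour $c$, (R1) gives the required bound.
\end{proof}

The next lemma prepares lists that use the first $\theta$ Cohen coordinates.

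\begin{lemma}\label{cohen}
Let $\theta\le\delta\le\lambda$, and let $\Psi(\beta,n)$ be a statement of the forcing language of $P_\delta$. Suppose $p\in P_\delta$ forces that, for $\theta$ many $\beta<\theta$, $\Psi(\beta,n)$ holds for almost all $n$. Then there are $\ell\ge1$, ordinals $\beta(i)<\theta$, and a list $(p_i)$ of loss $\le1/4$, consisting of extensions of $p$ in $P_\delta$, such that for all $i$:
\begin{itemize}
\item $\beta(i)$ is a non-root coordinate of $p_i$, and $p_i(\beta(i))$ has length $\ell-1$;
\item $p_i\Vdash\Psi(\beta(i),\ell)$.
\end{itemize}
If $\alpha<\delta$ and $\delta$ is a successor or has cofinality $\omega$, we can also arrange that $\max\dom p_i$ is a fixed ordinal $\gamma\in[\alpha,\delta)$.
\end{lemma}

\begin{proof}
For $\theta$ many $\beta$ choose $p_\beta\le p$ and $n_\beta$ such that $p_\beta$ forces $\Psi(\beta,n)$ for all $n>n_\beta$, and $p_\beta(\beta)$ has length at least $n_\beta$. For the last clause, thin out so that all $p_\beta$ lie in one $P_{\gamma+1}$ with $\alpha\le\gamma<\delta$, and add $\gamma$ to their domains. Apply Lemma~\ref{loss}, within $P_{\gamma+1}$ in that case. Thin out so that $p_\beta(\beta)$ has a fixed length $\ell-1$ and the domains form a $\Delta$-system. Discard those $\beta$ that lie in the root, and apply Lemma~\ref{lists}.
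\end{proof}

In such a list we can extend each $p_i$ by prescribing any surjective value for $\pi^{\beta(i)}_\ell$. The result is still a list, since only values at small non-root coordinates change.

\begin{proposition}\label{bound}
In $V[G]$ we have $\mathfrak m=\mathfrak b=\theta$.
\end{proposition}

\begin{proof}
It remains to show $\mathfrak b\le\theta$. For each $n$, enumerate in type $\omega$ the continuous linear maps of $2^\omega$ onto $F_n$. Let $e_\beta(n)$ be the index of $\pi^\beta_n$. Suppose $p$ forces that $u\in\omega^\omega$ eventually dominates $e_\beta$ for all $\beta<\theta$.

Apply Lemma~\ref{cohen} to the statement $e_\beta(n)\le u(n)$. For $i\in D_m$, extend $p_i$ to force $e_{\beta(i)}(\ell)=m$. Choose $\nu\in\Lambda$ such that all active coordinates have $\nu$-colour $0$. By Lemma~\ref{limit}, some condition forces that infinitely many $p_i$ lie in $G$. Then $u(\ell)\ge m$ for infinitely many $m$, which is impossible.
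\end{proof}

\section{Case I: $\kappa<\lambda$}

\begin{proposition}\label{upperI}
In $V[G]$, no set of size at least $\kappa$ is strongly meager.
\end{proposition}

\begin{proof}
Such a set contains a linearly independent sequence $(x_\xi)_{\xi<\kappa}$. By (B3), this sequence is attached to a Cohen coordinate $\alpha$. Write $\pi_m=\pi^\alpha_m$, and let
\[
H=\{x\in2^\omega:\pi_m(x)\in J_m\text{ for infinitely many }m\}.
\]
Each $\pi_m$ is onto, so $\mu(\pi_m^{-1}[J_m])\le2^{1-m}$, and $H$ is null. We claim that the sets $x_\xi+H$ cover $2^\omega$.

Otherwise there are $p\in P$ and a $P$-name $z$ such that $p$ forces that the attached sequence is linearly independent and
\[
\forall\xi<\kappa\ \ \forall^\infty m\ \ \pi_m(x_\xi)+\pi_m(z)\notin J_m .
\]
Let $Z=\{(m,t):t+\pi_m(z)\notin J_m\}$. By Lemma~\ref{frameI}, $R\times P$ forces
\begin{equation}\label{sum}
\Xi^0_\nu(Z)+\Xi^1_\nu(Z)\le1\qquad\text{for all }\nu\in\Lambda .
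\end{equation}

\emph{Claim.} Let $a\in R$ and $p'\le p$, and let $\tau\in[\theta,\kappa]$ be regular. There is a finite set $A$ of measure coordinates, with $|\QQ_\beta|\ge\tau$ for all $\beta\in A$, that has the following property. Whenever all members of $A$ have $\nu$-colour $c$, some extension of $(a,p')$ forces $\Xi^c_\nu(Z)\ge3/4$.

\smallskip
To prove the claim, choose for each $\xi<\tau$ a condition $p_\xi\le p'$ of loss $\le1/8$ and an integer $n_\xi$ such that
\[
p_\xi\Vdash\forall m\ge n_\xi\ \ \pi_m(x_\xi)+\pi_m(z)\notin J_m .
\]
Keep $\tau$ many $\xi$ with the same value $n_\xi=n^*$. By Lemma~\ref{lists}, choose among these a list $(p_{\xi(i)})_i$ free from $a$, such that $a$ specifies none of the values $\pos(\alpha,\xi(i))$. Let $A$ be its set of active coordinates; that lemma gives $|\QQ_\beta|\ge\tau$ for $\beta\in A$. Extend $a$ by setting $\pos(\alpha,\xi(i))=i$ for all $i$. The list is free from this extension too.

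If all members of $A$ have $\nu$-colour $c$, Lemma~\ref{limit} gives a further extension $a'$ and a condition $q$ with
\[
(a',q)\Vdash\Xi^c_\nu(\{i:p_{\xi(i)}\in G\})\ge3/4 .
\]
This condition forces $p'\in G$, so we may assume $q\le p'$. By (R3), it also forces that $\Xi^c_\nu$-almost every $i=(m,t)$ satisfies $m\ge n^*$ and $\pi_m(x_{\xi(i)})=t$. Every such $i$ with $p_{\xi(i)}\in G$ belongs to $Z$. This proves the claim.

\smallskip
If $\kappa$ is regular, take $\tau=\kappa$. Then $A$ is always empty. Two successive applications of the claim, with $c=0$ and $c=1$, contradict \eqref{sum}.

If $\kappa$ is singular, first apply the claim to $(1,p)$ with $\tau=\theta$. Since $A$ is finite, there is $\nu\in\Lambda$ with $|\QQ_\beta|\le\nu$ for all $\beta\in A$. So some $(a,p')\le(1,p)$ forces $\Xi^0_\nu(Z)\ge3/4$. Now apply the claim to $(a,p')$ with $\tau=\nu^+<\kappa$. All members of the new set $A$ have $\nu$-colour $1$. So a further extension forces $\Xi^1_\nu(Z)\ge3/4$. This contradicts \eqref{sum}.
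\end{proof}

Together with Proposition~\ref{lower}, this gives $\SM=[2^\omega]^{<\kappa}$ and $\kappa\le\cov(\N)\le\non(\SM)=\kappa$. With Proposition~\ref{bound}, Theorem~\ref{main} follows in Case I.

\section{Case II: $\kappa=\lambda$}

Here $\Lambda=\{\lambda\}$ and all measure coordinates have colour $0$. We write $\Xi$ for the state and for its restrictions to the intermediate models.

\begin{proposition}\label{new}
Let $\theta\le\alpha<\lambda$, and let $(v^\beta_n:\beta<\theta,\ n\ge1)\in V[G_\alpha]$, where $v^\beta_n\in2^n$. For every $x\in2^\omega\cap V[G]\setminus V[G_\alpha]$, the set
\[
\{\beta<\theta:\forall^\infty n\ \ \pi^\beta_n(x)\ne v^\beta_n\}
\]
has size less than $\theta$.
\end{proposition}

\begin{proof}
Suppose $x$ is a counterexample. Let $\delta>\alpha$ be least such that $x\in V[G_\delta]$. Then $\delta$ is a successor or has cofinality $\omega$. Fix a $P_\alpha$-name for the family $(v^\beta_n)$ and a $P_\delta$-name for $x$. Let $p\in P_\delta$ force that the displayed set has size $\theta$ and that $x\notin V[G_\gamma]$ for all $\gamma<\delta$.

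Apply Lemma~\ref{cohen} to the statement $\pi^\beta_n(x)\ne v^\beta_n$. We get $\ell$, ordinals $\beta(i)$, and a list $(p_i)$ with $\max\dom p_i=\gamma\in[\alpha,\delta)$ for all $i$. Write $\sigma_i=\sigma_{i,\ell}$. Whenever $\sigma_i$ is onto, extend $p_i$ by prescribing $\pi^{\beta(i)}_\ell=\sigma_i$.

By Lemma~\ref{limit}, applied to the list $(p_i\rest\gamma)_i$, we can pass to a generic extension $V[g][G_\gamma]$ in which
\[
\Xi(\{i:p_i\rest\gamma\in G_\gamma\})\ge1/2 .
\]
The map $\sigma_i$ is onto for $\Xi$-almost every $i$. So for some $v\in2^\ell$ the set
\[
E_0=\{i:\sigma_i\text{ is onto},\ p_i\rest\gamma\in G_\gamma,\ v^{\beta(i)}_\ell=v\}
\]
satisfies $\Xi(E_0)\ge2^{-\ell-1}$. Let $b_i\in Q_\gamma$ be the value of $p_i(\gamma)$. We shall find $E\subseteq E_0$ in $V[g][G_\gamma]$, with $\Xi(E)>0$, and $b\in Q_\gamma$ such that
\begin{equation}\label{few}
b\Vdash\Xi(\{i\in E:b_i\notin G(\gamma)\})<2^{-\ell}\,\Xi(E).
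\end{equation}

If $\gamma$ is inactive, take $E=E_0$ and let $b$ be the common value of the $b_i$.

Suppose $\gamma$ is active, and put $\eta=2^{-2\ell-2}$. The common tag bounds $\|b_i\|_{h_\gamma}$ from above and bounds $\mu(b_i)$ away from $0$. By Lemma~\ref{stems} there is $L$ such that each $b_i$ satisfies $\mu(b_i\mid[s])\ge1-\eta$ for some $s\in2^L$. Let $A_s$ be the set of $i$ for which $s$ is the lexicographically first such sequence. The sets $A_s$ form a finite partition of $D$. So there is $s$ such that $E=E_0\cap A_s$ satisfies
\[
\Xi(E)\ge2^{-\ell-1}\,\Xi(A_s)>0 .
\]

Put $b'_i=b_i$ for $i\in A_s$, and $b'_i=1$ otherwise. Each $b'_i$ is obtained from $b_i$ by an operation definable from $L,s,\eta$. So $(b'_i)$ is the value of a sequence of names that belongs to $V$, lies in a single $N_{\gamma,n}$, and satisfies the hypothesis of Lemma~\ref{closure}. Its $\Xi$-limit $f$ satisfies
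\[
\int_{[s]}(1-f)\,d\mu\le\eta\,\Xi(A_s)\,\mu([s]).
\]
Hence $\{f\ge1-\eta\Xi(A_s)\}$ has positive measure. Choose rationals
\[
1-2\eta\Xi(A_s)<r<r'<1-\eta\Xi(A_s).
\]
By Lemma~\ref{closure} and the genericity of $g$, there is $b\in Q_\gamma$ on which $f\ge r$. By (R1), $b$ forces
\[
\Xi(\{i\in A_s:b_i\notin G(\gamma)\})\le1-r<2\eta\,\Xi(A_s)\le2^{-\ell}\,\Xi(E).
\]
This proves \eqref{few}.

Extend $G_\gamma$ to a $P$-generic filter $G$ over $V[g]$ with $b\in G(\gamma)$. If $i\in E$ and $b_i\in G(\gamma)$, then $p_i\in G$, and so $\sigma_i(x)\ne v$. By \eqref{few} such $i$ exist. Thus $p\in G$, and $x$ is not a real of $V[g][G_\gamma]$. But \eqref{few} also gives
\[
\Xi(\{i\in E:\sigma_i(x)=v\})<2^{-\ell}\,\Xi(E).
\]
This contradicts Lemma~\ref{frameII} for $W=V[g][G_\gamma]$ and $W'=V[g][G]$.
\end{proof}

\begin{proposition}\label{upperII}
In $V[G]$, every strongly meager set has size less than $\lambda$, and $\cov(\N)=\theta$.
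\end{proposition}

\begin{proof}
For $\beta<\theta$ let $H_\beta=\{x:\exists^\infty n\ \pi^\beta_n(x)=0\}$. These sets are null. By Proposition~\ref{new} with $v^\beta_n=0$, they cover all reals outside $V[G_\theta]$. The reals of $V[G_\theta]$ form a null set, because there are Cohen reals over that model. So $\cov(\N)\le\theta$, and equality follows from $\mathfrak m=\theta$.

Let $X\in\SM$. Choose $z_\beta\notin X+H_\beta$, and put $v^\beta_n=\pi^\beta_n(z_\beta)$. For all $x\in X$ and $\beta<\theta$ we then have $\pi^\beta_n(x)\ne v^\beta_n$ for almost all $n$. Since $\theta<\lambda$, the family $(v^\beta_n)$ belongs to some $V[G_\alpha]$ with $\theta\le\alpha<\lambda$. By Proposition~\ref{new}, $X\subseteq V[G_\alpha]$.

Let $\tau=|P^*_\alpha|$, so $\theta\le\tau<\lambda$. If $\tau^{\aleph_0}<\lambda$ in $V$, then $V[G_\alpha]$ has fewer than $\lambda$ reals, and we are done. Otherwise GCH gives $\lambda=\tau^+$ and $\cf(\tau)=\omega$. In particular $\theta<\tau$.

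In that case write $P^*_\alpha=\bigcup_nB_n$ in $V$, with $|B_n|<\tau$. By GCH, $V$ has at most $\tau$ partial functions $u$ on $\theta$ whose range lies in a single $B_n$. Let $\mathcal A$ be the family of those sets $\{\beta\in\dom u:u(\beta)\in G_\alpha\}$, for such $u$, that have size $\theta$. Then $|\mathcal A|\le\tau$.

Every $A\in[\theta]^\theta\cap V[G_\alpha]$ includes a member of $\mathcal A$. Indeed, suppose $p$ forces $\dot A\in[\theta]^\theta$. For $\theta$ many $\beta$ choose $u(\beta)\le p$ forcing $\beta\in\dot A$, all in the same $B_n$. Since $P_\alpha$ is ccc and $\theta$ is regular and uncountable, some extension of $p$ forces that $\theta$ many $u(\beta)$ lie in $G_\alpha$. The assertion follows by density.

For $A\in\mathcal A$ and $k\ge1$ put
\[
K_{A,k}=\{x:\forall\beta\in A\ \forall n\ge k\ \ \pi^\beta_n(x)\ne v^\beta_n\}.
\]
This is a closed set coded in $V[G_\alpha]$. By Proposition~\ref{new}, it has no points outside $V[G_\alpha]$. It is therefore countable, since a perfect set coded in $V[G_\alpha]$ acquires new points in $V[G]$.

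Let $x\in X$. For some $k$, the set $\{\beta:\forall n\ge k\ \pi^\beta_n(x)\ne v^\beta_n\}$ has size $\theta$. It belongs to $V[G_\alpha]$, so it includes some $A\in\mathcal A$, and then $x\in K_{A,k}$. Hence $|X|\le\tau<\lambda$.
\end{proof}

Propositions~\ref{lower}, \ref{bound} and~\ref{upperII} prove Theorem~\ref{main} in Case II. This completes its proof.

\end{document}
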